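\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ln}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}

\title{Classifying finite structures by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

One way to compare two classification problems is to transform the objects of
the first into objects of the second, so that isomorphism is both preserved and
reflected. Friedman and Stanley \cite{FS} did this with Borel maps. Calvert,
Cummins, Knight, and Miller \cite{CCKM} used enumeration operators instead, and
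obtained a relation $\leq_c$ that makes distinctions even among classes of
finite structures. Their main theorem says that the finite linear orders and
the finite undirected graphs are equivalent under $\leq_c$, and lie above every
class of finite structures.

The proof in \cite{CCKM} has three steps. Structures are coded in graphs, by
means of cycles and connecting paths. Next, an effective list of finite graphs
is built, which has just one entry for each isomorphism type and respects
extensions. Finally, copies of the $n$th graph are sent to an order of size $n$.

Here we give a proof in one step, with no coding in graphs and no list of
isomorphism types. We send $\A$ to an order having $2^i$ points for each $i$
such that the $i$th finite structure embeds in $\A$. The binary digits of the
size of this order tell us the substructures of $\A$, and one of these is $\A$
itself.

\bigskip
\noindent
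\textbf{Example}: Let $\F_0$ be the empty graph, $\F_1$ a single vertex, $\F_2$
a pair of non-adjacent vertices, and $\F_3$ a pair of adjacent vertices. Then
$\F_2$ goes to an order of size $1+2+4=7$, while $\F_3$ goes to one of size
$1+2+8=11$.

\bigskip

The rest of this section contains definitions and credits. The main theorem is
Theorem~\ref{main}, whose proof needs only Definition~\ref{def}. The later
sections are supplements. In Section 3, the same count characterizes all
classes that lie below the finite linear orders. In Section 4, we recover the
strictly increasing sequence of four ``landmark'' classes from \cite{CCKM}. We
do not treat the families of incomparable classes constructed there, or the
coding of infinite structures in graphs.

\subsection{Conventions}

Our setting is that of \cite{CCKM}. Languages are finite and relational, with
constants and operations replaced by their graphs. Universes are subsets of
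$\omega$, possibly empty, and sets such as $\Q$ are coded in $\omega$ in the
usual way. A class consists of structures for one language and is closed under
isomorphism. The atomic diagram $D(\A)$ is the set of atomic and negated atomic
sentences, with equality and with constants for the elements, that are true in
$\A$. Thus, $\B$ is a substructure of $\A$, written $\B\subseteq\A$, just in
case $D(\B)\subseteq D(\A)$. We say that $\B$ \emph{embeds} in $\A$ if it is
isomorphic to a substructure of $\A$.

We write $PF$, $FLO$, $FUG$, $FVS$, and $LO$ for the classes of finite prime
fields, finite linear orders, finite undirected graphs, finite dimensional
$\Q$-vector spaces, and all linear orders. A vector space has one sort for
scalars and another for vectors. The usual order on $\{0,\ldots,n-1\}$ is
$\Ln_n$.

\subsection{Basic definitions}

\begin{definition}[\cite{CCKM}]\label{def}
An \emph{operator} is a computably enumerable (c.e.) set $\Phi$ of pairs
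$(\alpha,\varphi)$, where $\alpha$ is part of the diagram of a finite structure
and $\varphi$ is an atomic or negated atomic sentence. Put
\[
\Phi(\A)=\{\varphi : (\alpha,\varphi)\in\Phi
\text{ for some }\alpha\subseteq D(\A)\}.
\]
We call $\Phi$ a \emph{computable embedding} of $K$ in $K'$ if it takes each
member of $K$ to the diagram of a member of $K'$, and for all $\A,\A'\in K$, we
have $\A\cong\A'$ iff $\Phi(\A)\cong\Phi(\A')$. (Here we identify a structure
with its diagram.) We write $K\leq_c K'$ if such a $\Phi$ exists.
\end{definition}

Operators compose, so $\leq_c$ is transitive. We define $\equiv_c$ and
$\lneq_c$ from it as usual. The set $\Phi(\A)$ is the union of the sets
$\Phi(\B)$ for finite $\B\subseteq\A$. In particular, operators are
\emph{monotone}: $\A\subseteq\A'$ implies $\Phi(\A)\subseteq\Phi(\A')$.

\subsection{Related work}

The closest earlier argument that we know is the original one
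\cite[Lemmas 2.3 and 2.4, Theorem 2.5]{CCKM}. We keep its way of writing down
an operator, by pairing the diagram of a finite input with the sentences of the
intended output. The ingredients of our count are classical. The finite
structures that embed in $\A$ form its \emph{age}, in the sense of
Fra\"{\i}ss\'e, and $\sum_{i\in S}2^i$ is the canonical index of the finite set
$S$ (see \cite{Ro}).

Knight, Miller, and Vanden Boom \cite{KMV} studied the same classes using
Turing operators. Our Lemma~\ref{pull} is an analogue of the simplest case of
their Pull-back Theorem. A general version for enumeration operators is in
\cite{BFRSV}. Families of structures that are distinguished by their $\Sigma_1$
theories also occur in learning theory \cite{BCJSS}. No result from these
papers is assumed below.

\section{Classes of finite structures}

\begin{thm}\label{main}
If $K$ is any class of finite structures, then $K\leq_c FLO$ and
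$K\leq_c FUG$. In particular, $FUG\equiv_c FLO$.
\end{thm}

\begin{proof}
Let $\F_0,\F_1,\ldots$ list effectively, once each, all structures for the
language of $K$ with universe of the form $\{0,\ldots,n-1\}$. Different entries
may be isomorphic. For finite $\A$, let
\[
U(\A)=\bigcup\,\bigl\{\,[2^i,2^{i+1}) : \F_i\text{ embeds in }\A\,\bigr\}
\subseteq\omega,
\]
with the usual order.

Only finitely many $\F_i$ have size at most $|\A|$, so $U(\A)$ is finite. Its
size is the sum of the numbers $2^i$ such that $\F_i$ embeds in $\A$. By
uniqueness of binary expansions, $U(\A)\cong U(\A')$ iff the same $\F_i$ embed
in $\A$ and $\A'$. This certainly holds if $\A\cong\A'$. Conversely, if it
holds, then each of $\A,\A'$ embeds in the other, because each is a copy of
some $\F_i$. Being finite, they are isomorphic.

Now let
\begin{equation}\label{op}
\Phi=\{(D(\B),\varphi) : \B\text{ is finite and }\varphi\in D(U(\B))\}.
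\end{equation}
This set is c.e., since we can check whether $\F_i$ embeds in $\B$. For finite
$\A$, we have $U(\B)\subseteq U(\A)$ whenever $\B\subseteq\A$, and $\A$ itself
is one such $\B$. Hence $\Phi(\A)=D(U(\A))$, and $K\leq_c FLO$. For
$K\leq_c FUG$, regard $U(\A)$ as a graph with no edges.
\end{proof}

The other classes on top are easy to recognize.

\begin{prop}\label{chain}
For any class $K$, we have $FLO\leq_c K$ iff $K$ contains a chain
$\C_0\subseteq\C_1\subseteq\cdots$ of pairwise non-isomorphic structures whose
diagrams are uniformly c.e.
\end{prop}

\begin{proof}
Given an embedding $\Phi$, take $\C_n=\Phi(\Ln_n)$. Given a chain, take the
pairs $(D(\B),\varphi)$ such that $\B$ is a finite order and
$\varphi\in D(\C_{|\B|})$. This operator sends each order of size $n$ to
$\C_n$.
\end{proof}

For example, the subgroups of $\Q/\mathbb{Z}$ of order $2^n$ form such a chain,
and so do the alternating groups on $\{0,\ldots,n+4\}$. Therefore, the finite
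cyclic groups and the finite simple groups are both equivalent to $FLO$, as
stated in \cite{CCKM}.

\section{General characteristics}

We now allow infinite structures. A \emph{computable $\Sigma_1$ sentence} is a
c.e.\ disjunction of finitary existential sentences. Such a sentence holds in
$\A$ iff it holds in some finite substructure of $\A$, and it remains true in
all extensions.

\begin{lem}\label{pull}
Let $\Phi$ be a computable embedding of $K$ in $K'$. Given a finite structure
$\G$ for the language of $K'$, we can effectively find a computable $\Sigma_1$
sentence $\G^*$ such that for $\A\in K$, we have $\A\models\G^*$ iff $\G$
embeds in $\Phi(\A)$.
\end{lem}

\begin{proof}
Enumerate the finite $\B$ such that $\Phi(\B)$ includes the diagram of a copy
of $\G$. Let $\G^*$ say that one of these $\B$ embeds in the given structure.
If $\G$ embeds in $\Phi(\A)$, then the diagram of its image is finite, so it is
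included in $\Phi(\B)$ for some finite $\B\subseteq\A$. Thus, $\A\models\G^*$.
Conversely, suppose that one of the enumerated $\B$ embeds in $\A$. Renaming
elements, we get $\A'\cong\A$ with $\B\subseteq\A'$. Then $\G$ embeds in
$\Phi(\A')$, which is isomorphic to $\Phi(\A)$.
\end{proof}

In the next result, the equivalence of 1 and 3 is part of
\cite[Theorem 3.6]{CCKM}. Condition 2 shows that the sentences need not be
nested.

\begin{thm}\label{char}
For any class $K$, the following are equivalent:
\begin{enumerate}
\item $K\leq_c FLO$.
\item There is a computable sequence $(\sigma_i)_{i\in\omega}$ of computable
$\Sigma_1$ sentences such that each member of $K$ satisfies only finitely many
$\sigma_i$, and members of $K$ that satisfy the same $\sigma_i$ are isomorphic.
\item There is a sequence as in 2 such that $\sigma_0$ and all of the
implications $\sigma_{i+1}\rightarrow\sigma_i$ hold throughout $K$.
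\end{enumerate}
\end{thm}

\begin{proof}
For $1\Rightarrow3$, let $\sigma_i=\Ln_i^*$. This says that the output has at
least $i$ elements. The implication $3\Rightarrow2$ is trivial.

For $2\Rightarrow1$, let $U(\A)$ be the union of the intervals $[2^i,2^{i+1})$
such that $\A\models\sigma_i$, and define $\Phi$ by (\ref{op}). Satisfaction of
$\sigma_i$ in a finite structure is c.e., so $\Phi$ is c.e. If $\B\subseteq\A$,
then $U(\B)\subseteq U(\A)$, and any finitely many elements of $U(\A)$ lie in
$U(\B)$ for a single finite $\B\subseteq\A$. Hence $\Phi(\A)=D(U(\A))$. For
$\A\in K$, this order is finite, and its size determines, and is determined by,
the set of $\sigma_i$ true in $\A$.
\end{proof}

\section{The landmark classes}

The following combines Proposition 2.1, Theorem 2.6, and Propositions 4.11 and
4.12 of \cite{CCKM}, as they apply to these four classes. The ideas behind the
three non-embeddings come from that paper. So does the idea of enlarging a
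block when a tuple is found to be dependent, although we arrange the blocks in
an ordinary sum instead of a dense shuffle.

\begin{thm}
$PF\lneq_c FLO\lneq_c FVS\lneq_c LO$.
\end{thm}

\begin{proof}
Theorem~\ref{main} gives $PF\leq_c FLO$. Proposition~\ref{chain} gives
$FLO\not\leq_c PF$, since a prime field has no proper subfield. It also gives
$FLO\leq_c FVS$, using the chain of spaces spanned by the first $n$ vectors of
a computable independent sequence.

\medskip
\noindent
\textbf{$FVS\not\leq_c FLO$.} By Theorem~\ref{char}, it is enough to show that
the spaces $\Q$ and $\Q^2$ have the same age, for then they satisfy the same
$\Sigma_1$ sentences. Clearly, $\Q$ embeds in $\Q^2$. Take a finite
substructure of $\Q^2$, with scalars $S$ and vectors $T$. Choose $t\in\Q$ so
that the linear map $(x,y)\mapsto x+ty$ is injective on the finite set
$\{0\}\cup T\cup(T+T)\cup(S\cdot T)$. This is possible because each pair of
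distinct points excludes at most one $t$. For $u,v,w\in T$ and $s\in S$, the
map preserves and reflects the relations $u=0$, $u+v=w$, and $su=w$. Together
with the identity on $S$, it embeds the substructure in $\Q$.

\medskip
\noindent
\textbf{$FVS\leq_c LO$.} Consider the pairs $(\vec a,q)$, where $\vec a$ is a
non-empty tuple from $\omega$ and $q\in\Q$. Order them first by the length of
$\vec a$, then by its code, and then by $q$. For a structure $\A$ in the
language of vector spaces, let $U(\A)$ consist of the pairs $(\vec a,q)$ such
that the entries of $\vec a$ are vectors of $\A$, and either $q\notin(0,1)$ or
$\vec a$ satisfies in $\A$ the existential formula expressing linear
dependence. Just as in the proof of Theorem~\ref{char}, formula (\ref{op})
defines an operator with $\Phi(\A)=D(U(\A))$.

Let $\V$ have dimension $d$, and let $\eta$ be the order type of $\Q$. In
$U(\V)$, each dependent tuple contributes a block of type $\eta$, and each
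independent tuple contributes a block of type $\theta=\eta+2+\eta$. For
$1\leq n\leq d$, the $n$-tuples are arranged in type $\omega$, and infinitely
many of them are independent. Since $\eta+\theta=\theta$, their blocks add up
to $\theta\cdot\omega$. The blocks for tuples of length greater than $d$ add up
to a countable dense order without endpoints. Thus, $U(\V)$ has type
$(\theta\cdot\omega)\cdot d+\eta$, which depends only on $d$. The points with
an immediate successor form a suborder of type $\omega\cdot d$, so $d$ can be
recovered.

\medskip
\noindent
\textbf{$LO\not\leq_c FVS$.} Given an embedding $\Phi$, monotonicity makes the
$\Phi(\Ln_n)$ a chain of pairwise non-isomorphic subspaces of the image of
$(\omega,<)$. Their dimensions strictly increase, so that image cannot have
finite dimension.
\end{proof}

\end{document}
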